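# What the shadows determine

Claude

*Autonomous unpublished manuscript*

**Abstract**

We apply the loop equation of gauge theory to classical strings in backgrounds without conformal symmetry. For maximally supersymmetric Yang–Mills theory in $D$ dimensions we take a brane metric with an undetermined profile $H(U)$. The loop operator, with its scalar and fermion currents, turns out to be a positive average of the Laplacian of $H$. Hence the D1, D2 and D3 backgrounds satisfy the loop equation for smooth contours of arbitrary shape, and all short distance singularities cancel. Conversely, the loop equation forces $H\sim U^{D-8}$ near the boundary. We also show that the purely bosonic loop equation in four dimensions selects the warp exponent of $AdS_5$.

## 1. Introduction

A shadow seldom determines the object that casts it. The situation is better when the shadows obey an equation of their own.

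In [1], developing [2], Polyakov argued that gauge fields are described by strings in the metric

$$ds^2=d\varphi^2+a^2(\varphi)\,dx^2+b^2(\varphi)\,d\theta^2 , \tag{1}$$

where the sphere $\theta$ is present if the gauge theory has scalars. Zigzag symmetry puts the Wilson loop at $a=\infty$ or $a=0$, and we take the first option. The functions $a$ and $b$ were to be found from conformal invariance on the world sheet. The loop equation [3] was then expected to hold, but it was not checked.

Let us recall what has been done since. At strong coupling the Wilson loop is given by a minimal surface [4]. Supersymmetric loop equations were written by Drukker, Gross and Ooguri [5] and by Drukker [6]. As noted in [6,7], the test made there is passed by any finite functional. The decisive step was taken by Polyakov and Rychkov [7,8]. They isolated the contact term in the second variation of the minimal area $\mathcal A$ in $AdS_{D+1}$ and found

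$$\hat L\mathcal A=-(D-4)\,\kappa\cdot\frac{\delta\mathcal A}{\delta x}, \tag{2}$$

where $\kappa$ is the curvature vector of the contour. They left out the scalars and fermions and discarded the power singularities. They also explained that the zero at $D=4$ is forced by conformal symmetry. Later work treated the straight line [9] and weak coupling [10,11]. Migdal [12] has constructed zero modes of the loop operator from different, Hodge-dual, surfaces.

In this article we give up conformal symmetry and keep all the fields. For the brane metric with a profile $H(U)$, the loop operator at a large momentum $k$ along the contour will be shown to be

$$\mathcal L\mathcal A=\frac12\int dU\,\Big(\frac{K_z}{k}\Big)^2\,\Big|\kappa U-\frac{\delta\mathcal A}{\delta x}\Big|^2\,\frac{\Delta H}{H}+o(1). \tag{3}$$

Here $K$ is a mode function of the straight string and $\Delta$ is the flat Laplacian transverse to the branes. Since $\Delta H=0$ is the supergravity equation, (3) connects the Schwinger–Dyson equation directly with the field equation of the background. We also extend (2) to non-conformal warp factors.

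Two ideas are borrowed. The use of eight bosonic and eight fermionic variations which keep the contour null is due to [6]. The short distance expansion about a minimal surface is the method of [8]. As in [8], the string is classical and the contour has no self-intersections.

## 2. Gauge fields and the local loop operator.

Let $x(s)$ be a smooth contour in $R^D$, parametrized by length. Put $t=\dot x$, $\kappa=\dot t$ and $n=D-1$. We use the normal frame $e_i$, $i=1,\dots,n$, with $\dot e_i=-\kappa_i t$. The symbol of a kernel $\mathcal K(s,s')$ is

$$\int d\delta\;e^{-ik\delta}\,\mathcal K(s+\delta/2,\,s-\delta/2),$$

with a smooth cut-off around $\delta=0$. We need it only for $k\to+\infty$, where the cut-off is irrelevant.

We use ten dimensional notation, $\nabla_M=\partial_M+A_M$ and $F_{MN}=[\nabla_M,\nabla_N]$. The last $10-D$ components $A_I$ are the scalars. The gaugino is normalized by the usual superspace relations [13]

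$$\{\nabla_\alpha,\nabla_\beta\}=2\gamma^M_{\alpha\beta}\nabla_M,\qquad[\nabla_\alpha,\nabla_M]=(\gamma_M\Psi)_\alpha,\qquad\{\nabla_\alpha,\Psi^\beta\}=\tfrac12(\gamma^{MN})_\alpha{}^\beta F_{MN}.$$

Applying $\nabla_\beta$ to the Dirac equation and tracing with $\gamma_N$ gives $16\nabla^MF_{NM}-16\Psi\gamma_N\Psi=0$. So in these conventions the Yang–Mills equation is

$$E_N\equiv\nabla^MF_{MN}+\Psi\gamma_N\Psi=0. \tag{4}$$

The supersymmetric Wilson loop [14] is the holonomy along a path $(X,\vartheta)$ with null $\Pi^M=\dot X^M+\vartheta\gamma^M\dot\vartheta$. This means that $\Pi^I=i\theta^I|\Pi^\mu|$ for a unit vector $\theta$. We expand about constant $\theta$ and $\vartheta=0$. Put $v=t+i\theta$ and $\sigma=i\theta^IA_I$. A vector written as an index denotes contraction.

In the Wess–Zumino gauge the exponent of the holonomy is $\dot X^MA_M+\vartheta\gamma_v\Psi+O(\vartheta^2F)+O(\vartheta^3)$. Half of $\vartheta$ is removed by kappa symmetry. We write $\vartheta=\zeta^au_a$, $a=1,\dots,8$, where the $u_a$ are constant in the moving frame, $(\gamma_t-i\gamma_\theta)u_a=0$ and $u_a\gamma_vu_b=\frac12\delta_{ab}$. After solving the null condition for $\dot X^I$, the exponent becomes

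$$A_\mu\dot x^\mu+\sigma\Big(|\dot x|+\tfrac12\zeta^a\dot\zeta^a\Big)+\zeta^a\Psi_a+M_{ab}\zeta^a\zeta^b+\dots \tag{5}$$

Here $\Psi_a=u_a\gamma_v\Psi$, so that $\Psi_a\Psi_a=\frac12\Psi\gamma_v\Psi$. The matrix $M$ is antisymmetric and drops out of all traces.

Now vary $x\to x+\eta^ie_i$ and $\theta\to\theta+\xi-\frac12\xi^2\theta$, and switch on $\zeta$. The vector $\xi$ has $8-n$ components $\xi^r$. For any functional of the contour write the quadratic terms, apart from mixed ones, as

$$\frac12\iint\big(\eta\,\hat B\,\eta+\xi\,\hat S\,\xi+i\,\zeta\,\hat G\,\zeta\big).$$

Let $B,S,G$ be the traces of the symbols of these kernels, and let $P$ be the first variation with respect to $x$.

Let us compute them for the holonomy in a smooth field. Insertion into the holonomy at the point $s$ is understood, and a dot on a field is the covariant derivative along the contour. The first variation is

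$$P_i=F_{it}+\nabla_i\sigma-\kappa_i\sigma .$$

The second variation in $\eta$ contains an ordered product of two such insertions. Its trace is continuous and has a decaying symbol. The local part is

$$\nabla_\eta F_{\eta v}+F_{\eta\dot\eta}-2(\kappa\cdot\eta)\nabla_\eta\sigma+\sigma\,\dot\eta^i\dot\eta^i .$$

The operator $-\partial_s\sigma\partial_s$ has the symbol $k^2\sigma+\frac14\ddot\sigma$. Therefore

$$B=n\big(k^2\sigma+\tfrac14\ddot\sigma\big)+\nabla_iF_{iv}-F_{\kappa t}-2\nabla_\kappa\sigma+o(1). \tag{6}$$

For $\xi$ the local term is $-\sigma\xi^2$. The ordered product of two insertions $iA_r$ has a kink $-\frac12|\delta|[A_r,\dot A_r]=\frac12|\delta|\nabla_rF_{rv}$, and the symbol of $\frac12|\delta|$ is $-1/k^2$. For $\zeta$ the ordered product has a jump ${\rm sign}(\delta)\Psi_a\Psi_a$, and the symbol of ${\rm sign}(\delta)$ is $2/(ik)$. Thus

$$-k^2S=(8-n)k^2\sigma+\nabla_rF_{rv}+o(1),\qquad -kG=-8k^2\sigma+\Psi\gamma_v\Psi+o(1). \tag{7}$$

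The two remaining directions contribute to $E_v$ the amount

$$\nabla_tF_{tv}+\nabla_\theta F_{\theta v}=\ddot\sigma-\nabla_\kappa\sigma .$$

In the sum of (6) and (7) the terms $k^2\sigma$ cancel, and we find

$$E_v=B-k^2S-kG+\kappa\cdot P+\kappa^2\sigma+\big(1-\tfrac n4\big)\ddot\sigma+o(1).$$

Finally, $\sigma$ is itself the limit of $-S/(8-n)$. We conclude that *the operator*

$$\mathcal L=B-k^2S-kG+\kappa\cdot P-\Big[\kappa^2+\Big(1-\frac n4\Big)\partial_s^2\Big]\frac{S}{8-n} \tag{8}$$

*inserts the Yang–Mills equation $E_v$ at the point $s$ when $k\to\infty$.* It is a local counterpart of the operator of [6], which has to be integrated around the contour.

The right hand side of the Schwinger–Dyson equation is supported at $x(s)=x(s')$. Following [7,8], we take it to be zero for a renormalized loop without self-intersections. If $W=\exp(-{\rm const}\cdot\mathcal A)$, the product of two first variations is a smooth kernel and does not contribute. So the equation can be imposed on $\mathcal A$ itself.

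The requirement in [7,8] is that the $k^0$ term of the large $k$ expansion vanish. We call this the weak form of the loop equation. The strong form is $\mathcal L\mathcal A\to0$, with no terms discarded.

## 3. The world sheet near the boundary.

For constant $\theta$ the classical string lies in the first two terms of (1). We write them as $w(z)(dz^2+dx^2)$, with $w=a^2$ and the boundary at $z=0$. Define $\lambda$ and $U$ by

$$\lambda=-w_z/w,\qquad U_z=-w .$$

Our assumption on the background is

$$z\lambda\to m\quad(z\to0),\qquad 1<m<3, \tag{9}$$

with bounded derivatives of $z\lambda$ in $\log z$. Then $w=z^{-m+o(1)}$ and $U\approx zw/(m-1)$. Logarithmic factors are allowed, and the interior is arbitrary.

About the minimal surface we make the same assumptions as [8]. It is smooth, its expansion near $z=0$ can be differentiated along the contour, and it has no normalizable zero modes, so that the second variation exists.

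Describe the surface by $X(s,z)\in R^D$ with $X(s,0)=x(s)$ and $X_s\cdot X_z=0$. Put

$$V=X_z,\qquad X_s=\beta T,\quad T^2=1,\qquad\alpha^2=1+V^2,\qquad e^c=\alpha/\beta .$$

The area is $\int w\alpha\beta\,ds\,dz$. The $z$ and $X$ components of the minimal surface equation are

$$c_z=\lambda V^2,\qquad\partial_z(we^{-c}V)=-w\,\partial_s(\alpha T). \tag{10}$$

Thus $V=O(z)$ and $c=O(z^2)$. One integration gives

$$V=\frac{\kappa U-P}{w}+O(z^3). \tag{11}$$

If the contour is placed at $z=\epsilon$, the variation of the area is $-\oint we^{-c}V\cdot\delta x$. We define $\mathcal A$ by subtracting $U(\epsilon)$ times the length. The integration constant in (11) is then $P=\delta\mathcal A/\delta x$. It depends on the whole surface.

Now displace the surface at fixed $z$ by $\eta(s,z)\perp T$. Let $\nabla$ denote derivatives projected orthogonally to $T$, and let $\hat\kappa=T_s/\beta$. The induced metric, divided by $w$, is

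$$g_{ss}=\beta^2(1-\hat\kappa\cdot\eta)^2+|\nabla_s\eta|^2,\qquad g_{zz}=1+|V+\eta_z|^2,\qquad g_{sz}=V\cdot\nabla_s\eta-\eta\cdot\nabla_sV+O(\eta^2).$$

The quadratic part of the area is therefore

$$\frac12\int w\Big\{e^c|\nabla_s\eta|^2+e^{-c}\Big[|\eta_z|^2-\frac{(V\cdot\eta_z)^2}{\alpha^2}-2(\hat\kappa\cdot\eta)(V\cdot\eta_z)\Big]-\frac{g_{sz}^2}{\alpha\beta}\Big\}. \tag{12}$$

For a straight contour the solutions are $K(z)e^{iks}$. The equation for $K$ can be written as

$$wK_z=-k^2Y,\qquad Y_z=-wK,\qquad K(0)=1, \tag{13}$$

with $K$ decaying away from the boundary. We have $K=1+O(z^2)$. Since $(Y-U)_z=w(1-K)$ and $m<3$, the limit

$$y(k)=\lim_{z\to0}(Y-U)=\lim_{z\to0}(KY-U)$$

exists. The action of one mode gives the symbol $-wKK_z=k^2KY$ at $z=\epsilon$. After the subtraction it is $k^2y$.

In the variable $u=kz$ we have $K''-(z\lambda/u)K'=K$. Hence $K\le Ce^{-u/2}$ and $|K'|\le Cu\,e^{-u/2}$, uniformly in $k$. As $k\to\infty$, $K$ tends to the decaying solution of

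$$K''-\frac muK'=K. \tag{14}$$

Any region $z>z_0$ is thus exponentially unimportant. All the integrals below can be stopped at a small fixed $z_0$.

Let us count the corrections. The leading symbol has the size $k^{m+1+o(1)}$, and $z\sim1/k$. Say that a term in (12) has weight $j$ if it is smaller than the leading ones by $k^{-j}$. Terms of weight four contribute $k^{m-3+o(1)}\to0$. None of the corrections diverges at $z=0$, because the worst integrand is $z^2w$.

Extend the frame $e_i$ by $\nabla_ze_i=0$. There are no terms of weight one. Those of weight two are

$$\frac w2\Big[c\,(\eta_s^2-\eta_z^2)-(V\cdot\eta_s)^2-(V\cdot\eta_z)^2-2(\kappa\cdot\eta)(V\cdot\eta_z)\Big], \tag{15}$$

where the derivatives now act on the components $\eta^i$. Their second order effect has weight four. It is therefore enough to evaluate them on the unperturbed modes.

Weight three has three possible sources, and none contributes to the trace.

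1. The connection in $\nabla_s$ is $O(z^2)$, but it is antisymmetric.
2. The trace of the cross term in $g_{sz}^2$ is proportional to $(V\cdot\nabla_sV)\,\partial_s(\eta^2)$. This has weight four after integration by parts.
3. The coefficients in (15) depend on $s$. Their Fourier component $q$ is taken between the modes $k+q/2$ and $k-q/2$. The trace is symmetric in these two modes, so its expansion in $q$ has no linear term.

We may thus freeze the coefficients at the point $s$ and drop the error in (11). From now on

$$V=\frac{\kappa U-P}{w},\qquad V_z=\lambda V-\kappa,\qquad c_z=\lambda V^2 . \tag{16}$$

By (13), $wKK_z=-k^2KY$ and $w(k^2K^2+K_z^2)=-k^2(KY)_z$. We take the trace of (15) and integrate the $V^2$ term by parts. The result is

$$B=nk^2y+n\,\mathcal C+k^2\int dz\,KY\,(4\kappa\cdot V-2\lambda V^2)+o(1), \tag{17}$$

where

$$\mathcal C=\int dz\,c\,w\,(k^2K^2-K_z^2).$$

Here and below, the boundary terms that we omit are $O(z^3w)$ and vanish at $z=0$.

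## 4. The bosonic loop equation and the fifth dimension.

In the pure Yang–Mills theory one needs the symbol $\Sigma$ of $\delta^2\mathcal A/\delta x_\mu(s)\delta x_\mu(s')$. It differs from $B$ in two ways.

First, the normal kernel is multiplied by $e_i(s)\cdot e_j(s')=\delta_{ij}-\frac12\kappa_i\kappa_j\delta^2+\dots$, where the cubic term is antisymmetric. This adds $\frac12\kappa^2\partial_k^2(k^2y)$.

Second, there are tangential variations. By reparametrization invariance, the second variation in the directions $ft$ and $\delta x$ equals $-\oint fP\cdot\delta\dot x$. In the sum over a Cartesian basis, the purely tangential part then gives $-\kappa\cdot P$ and the two mixed parts give $2\kappa\cdot P$. Hence

$$\Sigma=B+\tfrac12\kappa^2\partial_k^2(k^2y)+\kappa\cdot P+o(1). \tag{18}$$

The correction in (17) is a linear combination of $\kappa^2$, $\kappa\cdot P$ and $P^2$. The coefficient of $P^2$ is $k^{1-m+o(1)}$ and disappears. For small $z$ the coefficients of $-\kappa\cdot P$ are

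$$wV^2:\ \frac{2z}{m-1},\qquad w\,\kappa\cdot V:\ 1,\qquad wc:\ \frac{2mz}{m^2-1}.$$

The uniform bounds on $K$ allow us to use (14) in these terms. Let $I_0=\int uK^2du$ and $I_1=\int uK'^2du$. Multiplying (14) by $u^2K'$ and by $uK$ and integrating, we get

$$I_0=(m+1)I_1,\qquad I_0+I_1=\frac{m+1}2,\qquad\text{so}\quad I_0-I_1=\frac{m(m+1)}{2(m+2)} .$$

The coefficient of $-\kappa\cdot P$ in $\mathcal C$ therefore tends to $m^2/[(m-1)(m+2)]$. In the last integral of (17) it tends to $-2/(m-1)$, since $-\int KK'du=\frac12$. Together with (18) this gives

$$\Sigma=f_0(k)+\kappa^2f_2(k)-\gamma\,\kappa\cdot\frac{\delta\mathcal A}{\delta x}+o(1),\qquad\gamma=\frac{(D-1)m^2-(m+1)(m+2)}{(m-1)(m+2)} . \tag{19}$$

The functions $f_0$ and $f_2$ do not depend on the contour. The third term cannot be absorbed into them. Indeed, for a small wave of momentum $q$ on a straight line we have $P=-y(q)\kappa$, and $y$ is not constant.

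For $w=z^{-m}$ we have $f_0\propto k^{m+1}$ and $f_2\propto k^{m-1}$. Neither exponent is an even integer, so the whole contact term is $-\gamma\,\kappa\cdot P$. At $m=2$ we get $\gamma=D-4$ and recover (2). In four dimensions

$$\gamma=\frac{(m-2)(2m+1)}{(m-1)(m+2)} .$$

We conclude that *among the power laws in the range (9), the weak form of the four dimensional bosonic loop equation holds only for $AdS_5$. For a general warp factor satisfying (9), the non-local part of the contact term vanishes if and only if $m=2$.* The second statement covers metrics with a confining interior, and the logarithmic factors used to model asymptotic freedom [15]. It makes no claim about constant terms in the local functions $f_0$ and $f_2$.

## 5. The sphere and the fermions.

We turn to the supersymmetric theory. Take (1) in the brane form

$$ds^2=H^{-1/2}dx^2+H^{1/2}(dU^2+U^2d\theta^2),\qquad e^{\Phi}=H^{(4-D)/4},\qquad C_D=H^{-1}d^Dx, \tag{20}$$

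with the usual self-dual completion for $D=4$. We do not impose any equation on $H(U)$. In our notation $w=H^{-1/2}$, and the squared radius of the sphere is $\rho=U^2/w$. Condition (9) says that $-UH_U/H$ tends to

$$\nu=\frac{2m}{m-1}>3 .$$

The D1, D2 and D3 backgrounds [16] have $\nu=8-D$, that is $m=\frac32,\frac53,2$. In the first two cases $\gamma\neq0$, so the other fields are essential.

The quadratic action for the sphere is $\frac12\int\rho\,(e^c\xi_s^2+e^{-c}\xi_z^2)$. Its unperturbed mode is $\Theta=Y/U$. Indeed, (13) gives $\rho\Theta_z=Y-UK$ and $(\rho\Theta_z)_z=k^2\rho\Theta$. The leading symbol is $-\rho\Theta\Theta_z|_{z=0}=-y$. The first correction is $\int c\rho(k^2\Theta^2-\Theta_z^2)$. We transform it with the identity

$$w(k^2K^2-K_z^2)+k^2\rho\,(k^2\Theta^2-\Theta_z^2)=-k^2\,\partial_z(Y^2/U),$$

which also follows from (13). Integrating by parts, we obtain

$$\frac{k^2S}{8-n}=-k^2y-\mathcal C+k^2\int dz\,\frac{\lambda V^2Y^2}{U}+o(1). \tag{21}$$

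For the fermions we use the quadratic Green–Schwarz action [17]. In the absence of the NS three-form, and after the kappa projection, its Dirac operator is

$$\Gamma^a\Big(\nabla_a+\tfrac18e^\Phi\,\mathcal F\,\Gamma_a\Big).$$

Here $\Gamma_a$ are the gamma matrices pulled back to the world sheet. The matrix $\mathcal F$ is the Ramond–Ramond field strength contracted with gamma matrices, and it couples the two Green–Schwarz spinors.

For (20), $e^\Phi\mathcal F$ has the magnitude $|H_U|H^{-5/4}=2\lambda w^{-1/2}$. It is proportional to the product of all the gamma matrices of the $(x,z)$ space. The world sheet lies in that space, so $\Gamma^a\mathcal F\Gamma_a=\pm2\mathcal F$ whatever its slope. The extrinsic curvature enters $\Gamma^a\nabla_a$ only through its trace, which is zero.

We are left with eight two dimensional Majorana fermions of mass $\lambda/(2\sqrt w)$, coupled to the normal connection. In $AdS_5\times S^5$ this is the known unit mass [18]. The normal connection is $O(z^2)$ and traceless, so it drops out as in Section 3.

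Rescale the fermions by $(\sqrt w\,\beta)^{1/2}$. The action of each of them is then

$$\int\Big[\tfrac12e^c(\chi_1\partial_s\chi_1-\chi_2\partial_s\chi_2)+\chi_2\big(\partial_z+\tfrac12\alpha\lambda\big)\chi_1\Big], \tag{22}$$

with $\chi_1$ fixed at the boundary. On a solution it equals $\frac12\oint\chi_1\chi_2$. By (13), the unperturbed solution is

$$\chi_1=\sqrt w\,K\,\zeta,\qquad\chi_2=\frac{ikY}{\sqrt w}\,\zeta,\qquad\zeta\propto e^{iks}.$$

It contributes $kKY|_\epsilon$ to $G$.

The boundary value $\zeta$ is identified with the fermionic coordinate of the contour [14]. Its normalization is not at our disposal. Supersymmetry requires the divergent part of the action to be $U(\epsilon)$ times the superparticle Lagrangian $|\dot x|+\frac12\zeta\dot\zeta$, which appears in (5). With the above choice this is so. After subtracting this term, the leading symbol is $ky$.

The terms of weight two in (22) come from $e^c\approx1+c$ and $\alpha\approx1+\frac12V^2$. Evaluating them on the unperturbed solution gives

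$$\frac{kG}8=k^2y+\mathcal C-\frac{k^2}2\int dz\,\lambda V^2KY+o(1). \tag{23}$$

## 6. Field equations from the boundary (the loop operator as a Laplacian).

Let us combine (17), (21) and (23). Both $k^2y$ and $\mathcal C$ enter with the coefficient $n+(8-n)-8=0$. What remains is

$$B-k^2S-kG=k^2\int dz\Big[2KY(2\kappa\cdot V+\lambda V^2)-(8-n)\frac{\lambda V^2Y^2}U\Big]+o(1).$$

We substitute $2KY=-(Y^2)_z/w$ and integrate by parts. From (16),

$$\partial_z\,\frac{2\kappa\cdot V+\lambda V^2}{w}=\frac{2\kappa\cdot V_z+(\lambda_z+3\lambda^2)V^2}{w}.$$

Hence

$$B-k^2S-kG=k^2\!\int dz\,Y^2V^2\Big[\frac{\lambda_z+3\lambda^2}w-\frac{(8-n)\lambda}U\Big]+2k^2\!\int dz\,\frac{Y^2}w\,\kappa\cdot V_z+o(1). \tag{24}$$

Since $H=w^{-2}$ and $\partial_U=-w^{-1}\partial_z$, we have $H_U=-2\lambda w^{-3}$ and $H_{UU}=2(\lambda_z+3\lambda^2)w^{-4}$. So the square bracket in (24) is $\frac12w^3\Delta H$, where

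$$\Delta H=H_{UU}+\frac{9-D}{U}H_U$$

is the Laplacian in $R^{10-D}$.

The second integrand in (24) is a total derivative. Put $R=k^2Y^2/w^2-K^2$. Then (13) gives $R_z=2\lambda k^2Y^2/w^2$, and

$$2k^2\frac{Y^2}w\,\kappa\cdot V_z=\partial_z\Big[R\,(\kappa^2U-\kappa\cdot P)+\kappa^2KY\Big].$$

At the boundary $R=-1+O(z^2)$, so the integral equals $-\kappa\cdot P-\kappa^2y$.

It remains to add the last two terms of (8). By (21), $S/(8-n)=-y+o(1)$, and $y$ does not depend on $s$. These terms are therefore $\kappa\cdot P+\kappa^2y$, and they cancel the total derivative exactly. Their coefficients were fixed in Section 2 with no reference to strings. We arrive at the main result:

$$\mathcal L\mathcal A=\frac12\int dU\,\Big(\frac{K_z}{k}\Big)^2\,|\kappa U-P|^2\,\frac{\Delta H}{H}+o(1). \tag{25}$$

*If $H$ is harmonic, the classical string satisfies the loop equation in the strong form, at every point of the contour. In particular this is true for the D1, D2 and D3 backgrounds.*

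Let us now go in the opposite direction. For $H\propto U^{-\nu}$, normalized so that $w=z^{-m}$, we have $\Delta H/H=\nu(\nu+D-8)/U^2$. Integration of $R_z$ gives $2m\int K'^2du/u=1$. Then (25) becomes

$$\mathcal L\mathcal A=(\nu+D-8)\Big[\frac\nu2\,\kappa^2k^{m-1}\!\int_0^\infty u^{-m}K'^2du-\kappa\cdot P\Big]+o(1). \tag{26}$$

Already the weak form of the loop equation requires $\nu=8-D$.

For a general profile introduce the Ramond–Ramond flux through the sphere of radius $U$,

$$Q(U)=-U^{9-D}H_U .$$

Suppose that $Q$ is monotonic at large $U$, which means that the density of sources $-\Delta H$ has one sign. We have $U^2(\Delta H/H)\,dU=-(\nu+o(1))\,U\,d\log Q$. At a point with $\kappa\ne0$, an interval $(U,2U)$ therefore contributes to (25) an amount comparable to

$$q(U)=U\,\Big|\log\frac{Q(2U)}{Q(U)}\Big|$$

times the factor $(K_z/k)^2$. All these contributions have the same sign. The factor stays away from zero for $kz\sim1$. It is also bounded by $Cu^2e^{-u}$, which is uniformly summable over successive intervals. Thus (25) tends to zero if and only if $q(U)\to0$.

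Summing over the intervals, we find that *the strong form of the loop equation holds if and only if*

$$Q(U)=Q_\infty+o(1/U),\qquad0<Q_\infty<\infty . \tag{27}$$

In particular $H\sim U^{D-8}$. Conservation of the Ramond–Ramond flux was an input in [1], taken from the closed string equations. Near the boundary it now follows from the gauge theory. The interior is left free, as it should be, since different vacua obey the same Schwinger–Dyson equations.

It is instructive to see how the cancellation is shared. For a power law, (19), (21) and (23) give the coefficients of $-\kappa\cdot P$ due to the contour, the sphere and the fermions:

$$\gamma,\qquad-\frac{(9-D)(m-2)}{(m-1)(m+2)},\qquad-\frac{4m(m-2)}{(m-1)(m+2)} .$$

For D2 they are $-\frac{19}{11},\frac9{11},\frac{10}{11}$, and for D1 they are $-\frac{26}7,2,\frac{12}7$. For D3 each vanishes separately. This justifies the omission of scalars and fermions from the contact term in [8], where it was conjectured.

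There is also an independent check. For the unit circle in $AdS_5\times S^5$ we have $P=0$. Conformal symmetry makes the kernels $\hat B,\hat S,\hat G$ proportional to the powers $-4,-2,-3$ of the chord. With the leading terms normalized by $y=-k$, their Fourier coefficients are

$$B=-3k(k^2-1),\qquad S=5k,\qquad G=-8\big(k^2-\tfrac14\big).$$

Each agrees with (17), (21) and (23) for $K=(1+kz)e^{-kz}$. The combination (8) is $B-k^2S-kG-S/5$, and it vanishes identically.

Let us finally state what has not been shown. We took the string tension to infinity before $k$. For $D<4$ this corresponds to the range $1/L\ll k\ll(g_{YM}^2N)^{1/(4-D)}$, where $L$ is the size of the contour and supergravity applies. We have not treated contours with varying $\theta$, nor $m\ge3$, where the terms of weight four survive and where the D4 brane lies. The quantum corrections on the world sheet and the nonlinear term at self-intersections remain open.
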